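\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Ca}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Problem}[Th]{Problem}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Example}[Th]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Classification of limiting traces]{Traces of weighted Besov spaces without smoothness: a classification of the limiting case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in[1,\infty)$, $q\in(0,\infty]$, $s>0$, let $\gamma$ be a local Muckenhoupt $A_p$ weight, and let $\mu$ be a nonatomic measure. We determine when the trace-space of $B^s_{p,q}(\R^n,\gamma)$ with respect to $\mu$ has no smoothness, in the sense that it is an ideal of measurable functions, and we determine all spaces that arise in this way. Up to isomorphism, they are exactly the $p$-concave $q$-normable function lattices. Each of them is the trace-space of an unweighted Besov space on a Cantor set, and of a weighted one on a prescribed compact Ahlfors--David regular set. For example, every $L_r$ with $1\le r\le p$ is a trace-space of $B^s_{p,1}(\R^n)$, $0<s<n/p$. We also give necessary and sufficient density conditions for the trace-space to be $L_r(\mu)$. Finally, we show that a trace operator which is not compact in measure always exhibits the limiting phenomenon on a set of positive measure.
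\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Restriction to a thin set costs smoothness, and the trace problem asks for an exact account of what remains. Besov \cite{Bes} showed that, for $s>\frac{n-d}{p}$, the traces of functions from $B^s_{p,q}(\R^n)$ on $\R^d$ form the space $B^{s-(n-d)/p}_{p,q}(\R^d)$. The monograph \cite{JW} develops the corresponding theory for Ahlfors--David $d$-regular sets.

At the endpoint no smoothness remains. Gagliardo \cite{Gag} found that every integrable function on $\R^{n-1}$ is the trace of a function from $W^1_1(\R^n)$. Burenkov and Gol'dman \cite{BG,Gol} proved that the trace-space of $B^{(n-d)/p}_{p,1}(\R^n)$ on $\R^d$ is $L_p(\R^d)$. On a hyperplane, neither extension can be performed linearly \cite{BG,Pee}.

This \emph{limiting phenomenon} has been found on many other sets. Gulisashvili considered Borel sets $E$ for which the trace operator $B^{(n-d)/p}_{p,1}(\R^n)\to L_p(\mathcal H^d\lfloor_E)$ is bounded. He proved that it is onto if $E$ is countably rectifiable \cite{Gul1}, and for every such $E$ if $p=1$ \cite{Gul2}. Triebel \cite[Section 18]{Tr2} treated compact $d$-regular sets; see \cite{CH} for $h$-sets and generalized smoothness.

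For weighted spaces, power weights were studied by Haroske and Schmeisser \cite{HS}, and distance weights by Piotrowska \cite{Pio}. Chikalov \cite{Ch1} covered all local Muckenhoupt weights that are linked to a boundary measure by a two-sided regularity condition, which may fail in a controlled way at finitely many points. He then treated regular subsets of metric measure spaces \cite{Ch2} and ruled out linear extension operators there \cite{Ch3}. Weighted Sobolev spaces with $p=1$ are considered in \cite{Ty}.

These results give sufficient conditions, and they all lead to the same answer. Apart from a finite-dimensional correction at the singular points in \cite{Ch1}, the trace-space is an $L_p$-space with the ambient exponent $p$. The aim of this paper is to find the full extent of the phenomenon, with no regularity assumption. It turns out that $L_p$ is only one member of a large class of limiting trace-spaces, and that this class has a simple description.

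\subsection{Main results}

Let $p\in[1,\infty)$, $q\in(0,\infty]$, $s>0$, and let $\gamma$ belong to the local Muckenhoupt class $A_p^{\rm loc}(\R^n)$ of \cite{Ry}. Fix an integer $m>s$ and put
\[
\Delta_h^mf(x):=\sum_{i=0}^m(-1)^{m-i}\binom mi f(x+ih),\qquad
\overline\Delta^m_tf(x):=t^{-n}\int_{[-t,t]^n}|\Delta_h^mf(x)|\,dh .
\]
The space $B^s_{p,q}(\R^n,\gamma)$ is defined by the quasi-norm
\[
\|f\|_{L_p(\gamma)}+\Bigl\|\bigl\{2^{ks}\|\overline\Delta^m_{2^{-k}}f\|_{L_p(\gamma)}\bigr\}_{k\ge0}\Bigr\|_{\ell_q}.
\]
For $m=1$ and $q\ge1$ this is the space used in \cite{Ch1}. For $\gamma\equiv1$ it is the classical Besov space \cite{Tr1}.

Throughout, $\mu$ is a nonzero $\sigma$-finite Borel measure on $\R^n$ \emph{without atoms}. The space $L_0(\mu)$ of measurable functions carries the topology of convergence in measure on sets of finite measure. We write $Q_\rho(x):=x+[-\rho,\rho]^n$. The trace operator is \emph{well defined} if for each $f\in B^s_{p,q}(\R^n,\gamma)$ there is a function $\Tr f$ such that
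\[
\lim_{\rho\to0}\fint_{Q_\rho(x)}|f(y)-\Tr f(x)|\,dy=0\qquad\text{for $\mu$-a.e. }x .
\]
Its range in $L_0(\mu)$, with the quotient quasi-norm, is the \emph{trace-space} $B^s_{p,q}(\R^n,\gamma)|_\mu$.

A subspace of $L_0(\mu)$ is \emph{solid} if, together with $\phi$, it contains every $\psi$ with $|\psi|\le|\phi|$. Membership in a solid space depends on size alone, so solidity is the precise meaning of ``no smoothness remains''. An \emph{ideal space} is a solid quasi-Banach space $Y$ with a monotone quasi-norm which is continuously embedded in $L_0(\mu)$ and contains an a.e.\ positive function. It is \emph{$p$-concave}, respectively \emph{$q$-normable}, if for all finite families
\[
\bigl\|\{\|\phi_i\|_Y\}\bigr\|_{\ell_p}\le C\Bigl\|\Bigl(\sum|\phi_i|^p\Bigr)^{1/p}\Bigr\|_Y,
\qquad\text{respectively}\qquad
\Bigl\|\sum\phi_i\Bigr\|_Y\le C\bigl\|\{\|\phi_i\|_Y\}\bigr\|_{\ell_q}.
\]
The second property forces $q\le1$, and for $q=1$ it says that $Y$ is a Banach space. Equality of spaces always includes equivalence of the quasi-norms.

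\begin{Problem}
\begin{enumerate}
\item Which ideal spaces are trace-spaces of Besov spaces?
\item For which $\gamma$ and $\mu$ is the trace-space solid, and what is its intrinsic quasi-norm?
\item For which $\gamma$ and $\mu$ is the trace-space equal to $L_r(\mu)$?
\end{enumerate}
\end{Problem}

Our \emph{first main} result answers the first question.

\begin{Th}\label{T.class}
Let $p\in[1,\infty)$ and $q\in(0,\infty]$.
\begin{enumerate}
\item If a trace-space $B^s_{p,q}(\R^n,\gamma)|_\mu$ is solid, then it is a $p$-concave $q$-normable ideal space. In particular, $q\le1$.
\item Let $Y$ be a $p$-concave $q$-normable ideal space on $[0,1]$ containing the constants, and let $s\in(0,n/p)$. Then there are a Cantor set $E\subset\R^n$ and a Borel injection $\pi:[0,1)\to E$ with the following property. If $\mu$ is the image of the Lebesgue measure under $\pi$, then $\phi\mapsto\phi\circ\pi$ is an isomorphism of the unweighted trace-space $B^s_{p,q}(\R^n)|_\mu$ onto $Y$.
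\item Let $E\subset\R^n$ be a compact Ahlfors--David $d$-regular set, $d\in(0,n)$, and let $\mu=\mathcal H^d\lfloor_E$. Let $Y\subset L_0(\mu)$ be a $p$-concave $q$-normable ideal space containing the constants, and let $s\in(0,n-d)$. Then there is a weight $\gamma\in A_p(\R^n)$ such that $B^s_{p,q}(\R^n,\gamma)|_\mu=Y$.
\end{enumerate}
\end{Th}

Every ideal space contains the constants after division by one of its positive elements. Hence (1) and (2) classify the solid trace-spaces up to lattice isomorphism. In particular, $L_r$ occurs as a trace-space of $B^s_{p,q}$ if and only if $q\le\min\{1,r\}$ and $r\le p$. Part (3) shows what happens in the setting of \cite{Ch1} when the regularity condition is dropped: on one fixed set, a change of the weight produces any $p$-concave Banach function space.

To answer the second question, we use covering functionals. Let $\D_k$ be the family of half-open dyadic cubes of side $2^{-k}$. A \emph{step function of level $k$} is a function $v=\sum_{Q\in\D_k}v_Q\chi_Q$ with $v_Q\ge0$. We put $[v]_k:=2^{ks}\|v\|_{L_p(\gamma)}$. A \emph{cover} is a sequence $u=\{u_k\}_{k\ge0}$, where $u_k$ is a step function of level $k$. Its \emph{sum} and its \emph{cost} are
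\[
\Sigma u:=\sum_{k\ge0}u_k,\qquad \|u\|:=\bigl\|\{[u_k]_k\}\bigr\|_{\ell_q}.
\]
The cover has \emph{order $N$} if $u_k=0$ for $k<N$. For $\phi\in L_0(\mu)$ we set
\[
\Lambda_N(\phi):=\inf\{\|u\|:\ u\text{ has order }N,\ |\phi|\le\Sigma u\ \ \mu\text{-a.e.}\},\qquad
\Lambda(\phi):=\sup_N\Lambda_N(\phi).
\]
Thus $\Lambda_0$ plays the role of a Hausdorff content, and $\Lambda$ that of a Hausdorff measure. Functionals of this kind go back to Netrusov's work on embeddings into ideal spaces and on Besov capacities \cite{N1,N2}. Our \emph{second main} result is the following.

\begin{Th}\label{T.solid}
Assume that the trace operator is well defined. The trace-space $B^s_{p,q}(\R^n,\gamma)|_\mu$ is solid if and only if there is $C$ such that
\begin{equation}\label{e.crit}
\Lambda(\phi)\le C\Lambda_0(\phi)\qquad\text{for all }\phi\in L_0(\mu).
\end{equation}
In this case it consists of the functions with $\Lambda(\phi)<\infty$, its quasi-norm is equivalent to $\Lambda$, and the trace operator has no bounded linear right inverse.
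\end{Th}

Trace-spaces that are not solid, such as those of \cite{Ch1} in the presence of singular points, are not described here. They do obey the following alternative, which identifies the limiting phenomenon with a failure of compactness.

\begin{Th}\label{T.dich}
Assume that the trace operator is well defined. Then exactly one of the following holds.
\begin{enumerate}
\item Every bounded sequence in $B^s_{p,q}(\R^n,\gamma)$ has a subsequence whose traces converge in $L_0(\mu)$.
\item There is a Borel set $A$ with $\mu(A)>0$ such that every bounded measurable function on $A$ coincides $\mu$-a.e.\ on $A$ with a trace.
\end{enumerate}
The second case can occur only if $q\le1$.
\end{Th}

The third question is answered in terms of the density ratios
\[
\vartheta_k(x):=\frac{\mu(Q)}{2^{ksp}\gamma(Q)},\qquad x\in Q\in\D_k,\qquad\text{where }\gamma(Q):=\int_Q\gamma\,dx .
\]

\begin{Th}\label{T.Lr}
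Let $\mu$ be locally finite and $r\in[1,\infty)$. The trace operator is well defined and $B^s_{p,q}(\R^n,\gamma)|_\mu=L_r(\mu)$ if and only if $q\le1$, $r\le p$,
\begin{equation}\label{e.up}
\sup_k\|\vartheta_k^{1/p}\|_{L_t(\mu)}<\infty,\qquad\text{where }\frac1t=\frac1r-\frac1p,
\end{equation}
and there is $c>0$ for which the following holds.
\begin{enumerate}
\item If $q<r$, then every $F\ge0$ with $\int F\,d\mu=1$ satisfies
\[
\limsup_{k\to\infty}\int_{\{\vartheta_k\ge cF^{p/r-1}\}}F\,d\mu\ge c .
\]
\item If $q=r=1$, then $\limsup_{k}\|\vartheta_k^{1/p}\chi_A\|_{L_t(\mu)}\ge c$ whenever $\mu(A)>0$.
\end{enumerate}
\end{Th}

\begin{Remark}
For $r=p$, condition \eqref{e.up} is the upper regularity $\sup_{k,x}\vartheta_k(x)<\infty$. If also $q<p$, condition (1) is then equivalent to
\begin{equation}\label{e.sync}
\limsup_{k\to\infty}\int F\vartheta_k\,d\mu\ge c\int F\,d\mu\qquad\text{for all nonnegative }F\in L_1(\mu)
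\end{equation}
with some $c>0$. For $p=q=r=1$, condition (2) reduces by Egorov's theorem to $\limsup_k\vartheta_k\ge c$ a.e. Thus for $p=q=1$ each point may choose its own good scales, whereas for $p>1$ the good scales must be shared. As a consequence, the theorem of \cite{Gul2} fails for every $p>1$; see Example~\ref{E.gul}.
\end{Remark}

\subsection{Plan of the paper}
\begin{itemize}
\item Section 2 collects the required facts on Besov spaces and ideal spaces.
\item Section 3 characterizes the existence of traces.
\item Section 4 derives \eqref{e.crit} from solidity. The main step is Proposition~\ref{P.weight}, which extracts a boundary weight from a sequence of fine covers.
\item Section 5 constructs extensions and proves Theorems \ref{T.solid}, \ref{T.dich} and \ref{T.class}(1).
\item Section 6 constructs the sets and weights in Theorem \ref{T.class}(2) and (3).
\item Section 7 proves Theorem \ref{T.Lr}, and Section 8 contains examples.
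\end{itemize}

\section{Preliminaries}

We abbreviate $B:=B^s_{p,q}(\R^n,\gamma)$ and $X:=B|_\mu$. Constants in $\lesssim$ and $\approx$ may depend on the fixed data, but not on functions, covers or levels.

\subsection{Geometric notation and weights}

Distances are taken in the $\ell_\infty$-norm. For a cube $Q$ and $R\ge1$, $RQ$ is the closed concentric cube with $R$ times the side length. The $A_p^{\rm loc}$ condition implies
\[
\gamma(Q)\Bigl(\fint_Q|f|\,dx\Bigr)^p\le C(R)\int_Q|f|^p\gamma\,dx
\]
for all cubes of side at most $R$; see \cite{Ry} or \cite[Section 2.2]{Ch1}. By bounded overlap, the operators $M_{k,R}f:=\sum_{Q\in\D_k}\chi_Q\fint_{RQ}|f|\,dx$ satisfy
\begin{equation}\label{e.M}
\|M_{k,R}f\|_{L_p(\gamma)}\le C(R)\|f\|_{L_p(\gamma)},\qquad k\ge0 .
\end{equation}
For a step function $v$ of level $k$, define $v^*$ by $v^*_Q:=\max\{v_{Q'}:Q'\in\D_k,\ Q'\subset3Q\}$. By \eqref{e.M}, $[v^*]_k\lesssim[v]_k$.

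We fix smooth functions $\psi_Q\ge0$, supported in the interior of $3Q$, such that $\sum_{Q\in\D_k}\psi_Q=1$ and $|\partial^\alpha\psi_Q|\lesssim2^{k|\alpha|}$ for $|\alpha|\le m$. A function is \emph{subordinate} to $v$ if it has the form $\sum_{Q\in\D_k}c_Q\psi_Q$ with $|c_Q|\le v_Q^*$. Note that
\begin{equation}\label{e.star}
\psi_Q(x)>0\quad\Longrightarrow\quad v^*_Q\ge v(x).
\end{equation}

If $q\le1$, the $q$-th power of the cost is subadditive. Therefore
\begin{equation}\label{e.sub}
|\phi|\le\sum_{i=1}^\infty|\phi_i|\ \text{ a.e.}\quad\Longrightarrow\quad\Lambda_N(\phi)^q\le\sum_{i=1}^\infty\Lambda_N(\phi_i)^q ,
\end{equation}
and the same holds for $\Lambda$.

\subsection{Weighted Besov spaces}

By Fatou's lemma, $B$ is complete. The next two lemmas are forms of the usual atomic decomposition.

\begin{Lm}\label{L.syn}
Let $u$ be a cover of finite cost, and let $v_k$ be subordinate to $u_k$. Then $f=\sum v_k$ converges in $L_p(\gamma)$, and $\|f\|_B\lesssim\|u\|$. If $q<\infty$, the series converges in $B$.
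\end{Lm}

\begin{proof}
We have $|\partial^\alpha v_k|\lesssim2^{k|\alpha|}u_k^{**}$ for $|\alpha|\le m$. In particular, $\sum\|v_k\|_{L_p(\gamma)}\lesssim\|u\|$. Put $R=2m+1$. Then
\[
\overline\Delta^m_{2^{-j}}v_k\lesssim|v_k|+M_{j,R}v_k\quad(j\le k),\qquad
\overline\Delta^m_{2^{-j}}v_k\lesssim2^{(k-j)m}M_{k,R}u_k^{**}\quad(j>k).
\]
By \eqref{e.M}, with $\beta=\min\{s,m-s\}$,
\[
2^{js}\|\overline\Delta^m_{2^{-j}}f\|_{L_p(\gamma)}\lesssim\sum_k2^{-\beta|j-k|}[u_k]_k .
\]
Taking the $\ell_q$ quasi-norm gives the estimate. Applied to the tails, it gives the last assertion.
\end{proof}

Choose $\rho\in C_0^\infty((-1,1)^n)$ with integral one, and set
\[
S_kf(x):=f(x)-(-1)^m\int\rho(h)\Delta^m_{2^{-k}h}f(x)\,dh .
\]
The term $f(x)$ cancels, so $S_k$ is the convolution with $2^{kn}K(2^k\cdot)$ for some $K\in C_0^\infty([-m,m]^n)$. Put $T_k:=S_k^2$, $T_{-1}:=0$ and $D_k:=T_k-T_{k-1}$. We associate with $f$ the cover $a(f)=\{a_k\}$ whose value on $Q\in\D_k$ is
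\[
a_Q:=\sup_{3Q}\bigl(|D_kf|+2^{-k}|\nabla D_kf|\bigr)+\fint_{3Q}|f-T_kf|\,dx .
\]

\begin{Lm}\label{L.an}
For $f\in B$ we have $\|a(f)\|\lesssim\|f\|_B$. If $\Sigma a(f)(x)<\infty$, then $x$ is a Lebesgue point of $f$ with the value $\sum_kD_kf(x)$.
\end{Lm}

\begin{proof}
Put $\omega_k:=\overline\Delta^m_{2^{-k}}f$ and $\omega_{-1}:=|f|$. Then $|f-S_kf|\lesssim\omega_k$. Moreover,
\[
D_k=(S_k+S_{k-1})(S_k-S_{k-1})\quad(k\ge1),\qquad I-T_k=(I+S_k)(I-S_k).
\]
Hence $a_k\lesssim M_{k,4m+3}(\omega_k+\omega_{k-1})$ for all $k\ge0$, and \eqref{e.M} gives the first claim.

If $x\in Q\in\D_j$ and $j\le k$, then $Q_{2^{-k}}(x)\subset3Q$. Therefore
\[
\fint_{Q_{2^{-k}}(x)}\Bigl|f(y)-\sum_jD_jf(x)\Bigr|\,dy\lesssim\sum_{j\le k}2^{j-k}a_j(x)+\sum_{j>k}a_j(x),
\]
which tends to zero as $k\to\infty$.
\end{proof}

\subsection{Ideal spaces}

The second part of the next lemma is a version of the Maurey--Rosenthal factorization principle \cite{Mau}.

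\begin{Lm}\label{L.conc}
Let $Y$ be a $p$-concave ideal space over a probability measure $\mu$, with $1\in Y$.
\begin{enumerate}
\item If $\phi_j\to0$ a.e.\ and $|\phi_j|\le\phi\in Y$, then $\|\phi_j\|_Y\to0$.
\item If $\phi$ lies between two positive constants, then there is an a.e.\ positive $w\in L_1(\mu)$ such that
\[
\|\phi\|_{L_p(w\mu)}\le C\|\phi\|_Y,\qquad\|\psi\|_Y\le C\|\psi\|_{L_p(w\mu)}\quad\text{for all bounded }\psi .
\]
Here $C$ depends only on $Y$ and $p$.
\end{enumerate}
\end{Lm}

\begin{proof}
(1) Replacing $\phi_j$ by $\sup_{i\ge j}|\phi_i|$, we may assume that $\phi_j\downarrow0$. For any $j_1<j_2<\dots$, the differences $d_i=\phi_{j_i}-\phi_{j_{i+1}}$ satisfy $(\sum d_i^p)^{1/p}\le\phi$. Hence $\sum\|d_i\|_Y^p<\infty$. Thus $\{\phi_j\}$ is a Cauchy sequence, and its limit is zero.

(2) For nonnegative $F\in L_\infty(\mu)$, let $\Phi(F)$ be the supremum of $\sum\|F_i^{1/p}\|_Y^p$ over finite families $F_i\ge0$ with $\sum F_i\le F$. This functional is positively homogeneous and concave, and
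\[
\|F^{1/p}\|_Y^p\le\Phi(F)\lesssim\|F^{1/p}\|_Y^p .
\]
The function $\phi^p$ is an interior point of the positive cone. By the Hahn--Banach theorem there is $\ell\in L_\infty^*$ with $\ell\ge\Phi\ge0$ on the cone and $\ell(\phi^p)=\Phi(\phi^p)$.

By the Yosida--Hewitt theorem \cite{YH}, $\ell=w\mu+\ell'$ with $w\ge0$ and $\ell'\ge0$, where $\ell'$ is concentrated on each set of a decreasing sequence $Z_j$ with $\mu(Z_j)\to0$. Then $\int\phi^pw\,d\mu\le\Phi(\phi^p)\lesssim\|\phi\|_Y^p$. For bounded $\psi$ we have $\|\psi(1-\chi_{Z_j})\|_Y^p\le\int|\psi|^pw\,d\mu$, while $\|\psi\chi_{Z_j}\|_Y\to0$ by (1). This gives the second inequality, which in turn forces $w>0$ a.e.
\end{proof}

\section{Existence of traces}

The notions in Sections 3--5 depend only on the null sets of $\mu$. In these sections we therefore assume that $\mu(\R^n)=1$.

\begin{Prop}\label{P.ex}
The trace operator is well defined if and only if $\Sigma u<\infty$ $\mu$-a.e.\ for every cover $u$ of finite cost. In this case the following hold.
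\begin{enumerate}
\item If $\|u^{(j)}\|\to0$, then $\Sigma u^{(j)}\to0$ in measure.
\item For $f\in B$ we have $\Tr f=\sum_kD_kf$ a.e. The space $X$ is a quasi-Banach space continuously embedded in $L_0(\mu)$, and $\Lambda_0(\phi)\lesssim\|\phi\|_X$.
\item If $q<\infty$, then in Lemma~\ref{L.syn} we have $\Tr f=\sum v_k$ a.e.
\end{enumerate}
\end{Prop}

\begin{proof}
Sufficiency follows from Lemma~\ref{L.an}. Conversely, given $u$, put $v_k:=\sum_Q(u_k)_Q^*\psi_Q$. By \eqref{e.star}, $v_k\ge u_k$, and by Lemma~\ref{L.syn}, $f:=\sum v_k\in B$. The partial sums are continuous minorants of $f$. Hence the averages of $f$ tend to infinity at every point where $\Sigma u=\infty$, and such points must form a null set.

To prove (1), we may pass to a subsequence with $\|u^{(j)}\|\le4^{-j}$. Then $u=\sum2^ju^{(j)}$ has finite cost, and $\Sigma u^{(j)}\le2^{-j}\Sigma u\to0$ a.e.

Lemma~\ref{L.an} gives the formula in (2), and hence $|\Tr f|\le\Sigma a(f)$. By (1), $\Tr:B\to L_0(\mu)$ is continuous, and the rest of (2) follows. Assertion (3) follows from this continuity and from the convergence of the series in $B$.
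\end{proof}

\section{The direct trace theorem}

In this section the trace operator is assumed to be well defined. A sequence of covers $u^{(l)}$ is called \emph{escaping} if the costs are bounded and $u^{(l)}$ has order $N_l$, where $N_l\to\infty$. We first show that oscillating traces produce escaping sequences.

\begin{Lm}\label{L.esc}
Let a sequence in $B$ be bounded by $M$. Then it has a subsequence $\{f_j\}$ with the following property. Whenever $i_l,j_l\to\infty$, there are an escaping sequence with $\|u^{(l)}\|\lesssim M$ and functions $e_l\to0$ pointwise such that
\[
|\Tr f_{i_l}-\Tr f_{j_l}|\le\Sigma u^{(l)}+e_l\quad\text{a.e.}
\]
\end{Lm}

\begin{proof}
By Lemma~\ref{L.an}, $T_N$ maps bounded subsets of $B$ to families that are locally bounded in $C^1$. Choose the subsequence so that $T_Nf_j$ converges locally uniformly for every $N$. Put $F_l=f_{i_l}-f_{j_l}$. If $N_l\to\infty$ slowly enough, then $e_l:=|T_{N_l}F_l|\to0$ locally uniformly. Let $u^{(l)}$ consist of the terms of $a(F_l)$ of levels greater than $N_l$, and apply Proposition~\ref{P.ex}(2).
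\end{proof}

\begin{Lm}\label{L.q}
If $q>1$, then $\Sigma u^{(l)}\to0$ in measure for every escaping sequence.
\end{Lm}

\begin{proof}
Suppose not. After passing to a subsequence and discarding high levels, we may assume that the covers $u^{(l)}$ occupy disjoint finite sets of levels and that $\mu\{\Sigma u^{(l)}>\varepsilon\}>\varepsilon$. Since $q>1$, the cover $u=\sum l^{-1}u^{(l)}$ has finite cost. Thus $\Sigma u$ is bounded on a set $G$ with $\mu(G)>1-\varepsilon/2$. However, $\int_G\Sigma u\,d\mu\ge\sum_l\varepsilon^2/(2l)=\infty$.
\end{proof}

For $q\le1$, an escaping sequence that covers only a fixed proportion of a function already yields a weighted $L_p$ estimate. The weight is obtained as a limit of the distributions of the cost.

\begin{Prop}\label{P.weight}
Let $q\le1$, $\delta\in(0,1]$ and $0\le\phi\in L_0(\mu)$. Let $u^{(l)}$ be an escaping sequence with $\|u^{(l)}\|\le M$. Suppose that there are measurable sets $A_l\subset\{\Sigma u^{(l)}\ge\phi\}$ such that
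\begin{equation}\label{e.prop}
\liminf_{l\to\infty}\int_{A_l}F\,d\mu\ge\delta\int F\,d\mu
\end{equation}
for every nonnegative $F\in L_1(\mu)$ that vanishes on $\{\phi=0\}$. Then there is a Borel measure $\nu$ with the same null sets as $\mu$ and with $\nu(\R^n)\le2$ such that
\[
\Lambda(\phi g)\le C(\delta,p,q)\,M\,\|g\|_{L_p(\nu)}\qquad\text{for all }g\in L_p(\nu).
\]
\end{Prop}

\begin{proof}
By homogeneity we assume $M=1$.

\emph{Step 1.} Let $u$ be a cover with $\|u\|\le1$, and put $b_k:=[u_k]_k$. The measure
\[
d\nu_u:=\sum_{k:\,b_k>0}b_k^{q-p}\,2^{ksp}u_k^p\,\gamma\,dx
\]
has mass $\sum b_k^q\le1$. Let $u'$ be a cover with $u_k'\le\eta u_k$ for all $k$, where $\eta$ is a Borel function. Since $q\le p$, H\"older's inequality gives
\begin{equation}\label{e.loc}
\|u'\|^q\le\Bigl(\sum b_k^q\Bigr)^{1-q/p}\Bigl(\sum_{b_k>0}b_k^{q-p}[u_k']_k^p\Bigr)^{q/p}\le\|\eta\|_{L_p(\nu_u)}^q .
\end{equation}
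Passing to a subsequence, we assume that $\nu_{u^{(l)}}$ converges vaguely to a measure $\nu_0$. Let $\nu_a$ be the absolutely continuous part of $\nu_0$ with respect to $\mu$, and let $Z$ be a $\mu$-null set carrying the singular part. We put $\nu:=\nu_a+\mu$ and write $\|g\|$ for the norm in $L_p(\nu)$.

\emph{Step 2.} Let $g\ge0$ vanish on $\{\phi=0\}$, with $0<\|g\|<\infty$, and fix $N$. We claim that there is a set $G$ such that
\begin{equation}\label{e.step}
\Lambda_N(\phi g\chi_G)\le3\|g\|,\qquad\|g\chi_G\|^p\ge\tfrac\delta3\|g\|^p .
\end{equation}
By Lusin's theorem there is a compact set $K\subset\R^n\setminus Z$ on which $g$ is continuous and for which $\|g\chi_K\|^p\ge\frac12\|g\|^p$. We have $\nu_0\le\nu$ on $K$. Hence $g|_K$ has a nonnegative continuous extension $\tilde g$ with compact support such that $\int\tilde g^p\,d\nu_0\le2\|g\|^p$.

Let $\tilde u^{(l)}$ be obtained from $u^{(l)}$ by multiplying the value on each cube $Q$ by $\sup_Q\tilde g$. Then $\Sigma\tilde u^{(l)}\ge\phi g$ on $K\cap A_l$. Also, $\tilde u_k^{(l)}\le\eta_lu_k^{(l)}$, where
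\[
\eta_l(x):=\sup\{\tilde g(y):|y-x|\le2^{-N_l}\}
\]
tends to $\tilde g$ uniformly. By \eqref{e.loc},
\[
\limsup_{l\to\infty}\|\tilde u^{(l)}\|\le\|\tilde g\|_{L_p(\nu_0)}\le2\|g\| .
\]
Now apply \eqref{e.prop} to $F=g^p\chi_K\,d\nu/d\mu$. It follows that $G=K\cap A_l$ satisfies \eqref{e.step} for large $l$.

\emph{Step 3.} Apply Step 2 to $g(1-\chi_G)$, and continue in the same way. The $p$-th powers of the norms of the remainders decrease at least by the factor $1-\delta/3$. Since $\nu$ and $\mu$ have the same null sets, the selected sets exhaust $\{g>0\}$ up to a $\mu$-null set. By \eqref{e.sub},
\[
\Lambda_N(\phi g)^q\le3^q\|g\|^q\sum_{i\ge0}(1-\delta/3)^{iq/p}.
\]
This bound does not depend on $N$. For general $g$, apply it to $|g|\chi_{\{\phi>0\}}$.
\end{proof}

\begin{Ca}\label{C.weight}
Let $q\le1$ and $\Lambda(\phi)<\infty$. Then there is a measure $\nu$ as above such that
\[
\Lambda(\phi g)\lesssim\Lambda(\phi)\|g\|_{L_p(\nu)}.
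\]
Consequently, $\Lambda$ is $p$-concave, and $\Lambda(\phi_j)\to0$ whenever $\phi_j\to0$ a.e.\ and $|\phi_j|\le|\phi|$.
\end{Ca}

\begin{proof}
If $\Lambda(\phi)=0$, then $\phi=0$ a.e.\ by Proposition~\ref{P.ex}(1). Otherwise apply Proposition~\ref{P.weight} with $\delta=1$ to covers of $|\phi|$ of order $l$ and of cost at most $2\Lambda(\phi)$.

If $\phi=(\sum|\phi_i|^p)^{1/p}$, take $g_i=\phi_i/\phi$ on $\{\phi\neq0\}$ and $g_i=0$ elsewhere. Since $\sum\|g_i\|^p_{L_p(\nu)}\le2$, we obtain $p$-concavity. The last claim follows from dominated convergence in $L_p(\nu)$.
\end{proof}

\begin{Prop}\label{P.dir}
If $X$ is solid, then $q\le1$ and \eqref{e.crit} holds.
\end{Prop}

\begin{proof}
By the closed graph theorem, multiplication $X\times L_\infty(\mu)\to X$ is separately continuous. By the uniform boundedness principle, $\|\phi g\|_X\lesssim\|\phi\|_X\|g\|_\infty$.

Since $\mu$ has no atoms, there are independent symmetric functions $r_j$ with values $\pm1$. Let $0\ne\phi\in X$. Choose $f_j$ with $\Tr f_j=\phi r_j$ and $\|f_j\|_B\lesssim\|\phi\|_X$. Pass to the subsequence given by Lemma~\ref{L.esc}, relabel it, and take $i_l=l$, $j_l=l+1$. On the set
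\[
A_l:=\{r_l\ne r_{l+1}\}\cap\{e_l\le|\phi|\}
\]
we have $\Sigma u^{(l)}\ge2|\phi|-e_l\ge|\phi|$ a.e.

The functions $r_lr_{l+1}$ are bounded and orthonormal. Hence the indicators $(1-r_lr_{l+1})/2$ of the sets $\{r_l\ne r_{l+1}\}$ tend weakly-$*$ to $1/2$. Since $e_l\to0$, condition \eqref{e.prop} holds for $|\phi|$ with $\delta=1/2$. In particular, $\Sigma u^{(l)}$ does not tend to zero in measure, and $q\le1$ by Lemma~\ref{L.q}. Proposition~\ref{P.weight} with $g=1$ now gives $\Lambda(\phi)\lesssim\|\phi\|_X$.

Finally, let $|\psi|\le\Sigma u$ a.e., where $\|u\|<\infty$. The function $f$ from the first paragraph of the proof of Proposition~\ref{P.ex} satisfies $\Tr f\ge\Sigma u$ a.e.\ and $\|f\|_B\lesssim\|u\|$. Thus $\Lambda(\psi)\le\Lambda(\Tr f)\lesssim\|u\|$, which is \eqref{e.crit}.
\end{proof}

\section{The inverse trace theorem}

\subsection{Construction of extensions}

\begin{Prop}\label{P.inv}
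Let the trace operator be well defined, let $q\le1$, and assume that $\Lambda(\chi_K)<\infty$ for every compact set $K$. Then every $\phi$ with $\Lambda(\phi)<\infty$ belongs to $X$, and $\|\phi\|_X\lesssim\Lambda(\phi)$.
\end{Prop}

\begin{proof}
\emph{Step 1.} Let $\phi\ge0$ be continuous with compact support, and let $\varepsilon>0$. Choose $N$ so that $|\phi(x)-\phi(y)|\le\varepsilon$ whenever $|x-y|\le3\cdot2^{-N}$. Let $u$ be a cover of order $N$ and finite cost with $\phi\le\Sigma u$ a.e.

Let $\eta\in(0,1]$ be a constant to be fixed below. Put $R_{N-1}:=\phi$, and for $k\ge N$ define
\[
v_k:=\eta\sum_{Q\in\D_k}\min\Bigl\{(u_k)^*_Q,\ \inf_{3Q}R_{k-1}\Bigr\}\psi_Q,\qquad R_k:=R_{k-1}-v_k .
\]
By induction, $0\le v_k\le R_{k-1}\le\phi$ and $|\nabla v_k|\lesssim\eta2^k\phi$ everywhere. Thus $V:=\sum v_k$ satisfies $0\le V\le\phi$. By Lemma~\ref{L.syn} and Proposition~\ref{P.ex}(3), $\|V\|_B\lesssim\|u\|$ and $\Tr V=V$ a.e.

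Summing the gradient bounds, we obtain for $k\ge N$ and $|x-y|\le3\cdot2^{-k}$
\[
|R_{k-1}(x)-R_{k-1}(y)|\le\varepsilon+C_1\eta(\phi(x)+\varepsilon),
\]
where $C_1\ge1$ depends only on the partition of unity. We fix $\eta:=1/(9C_1)$. If $\phi(x)\ge8\varepsilon$, the right-hand side is at most $\phi(x)/4$.

Suppose that $8\varepsilon\le\phi(x)\le\Sigma u(x)$ and $V(x)\le\phi(x)/2$. Then $R_{k-1}\ge\phi(x)/4$ on $3Q$ for every $k\ge N$ and every $Q\in\D_k$ with $\psi_Q(x)>0$. By \eqref{e.star},
\[
v_k(x)\ge\eta\min\{u_k(x),\phi(x)/4\},
\]
and hence $V(x)\ge\eta\phi(x)/4$. The last inequality is trivial if $V(x)>\phi(x)/2$. We conclude that
\begin{equation}\label{e.red}
0\le\phi-\Tr V\le(1-\eta/4)\phi+8\varepsilon\chi_{\operatorname{supp}\phi}\quad\text{a.e.}
\end{equation}

\emph{Step 2.} Continuous functions with compact support are dense with respect to $\Lambda$ among the functions with $\Lambda(\phi)<\infty$. Indeed, by Corollary~\ref{C.weight} such a function is approximated by its bounded truncations with bounded support. Each truncation is an a.e.\ limit of continuous functions dominated by some $C\chi_K$, and the corollary applies again.

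Now let $0<\Lambda(\phi)<\infty$. Approximate $\phi$ by a continuous function with compact support, and apply Step 1 to the positive and negative parts of the approximant, with small $\varepsilon$. By \eqref{e.red} and \eqref{e.sub}, we obtain $f\in B$ with
\[
\|f\|_B\lesssim\Lambda(\phi),\qquad\Lambda(\phi-\Tr f)\le(1-\eta/8)\Lambda(\phi).
\]
Repeat this with $\phi-\Tr f$ in place of $\phi$, and so on. The resulting series converges in $B$ to a function of quasi-norm $\lesssim\Lambda(\phi)$. The remainders tend to zero in measure by Proposition~\ref{P.ex}(1). Hence the trace of the sum is $\phi$.
\end{proof}

\subsection{Proofs of the structure theorems}

\begin{proof}[Proof of Theorem~\ref{T.solid} and Theorem~\ref{T.class}(1)]
Necessity of \eqref{e.crit} is Proposition~\ref{P.dir}. Assume \eqref{e.crit}. For every compact $K$ we have $\Lambda_0(\chi_K)<\infty$, and hence $\Lambda(\chi_K)<\infty$. Taking $K$ with $\mu(K)>0$, we get $q\le1$ from Lemma~\ref{L.q}. Propositions~\ref{P.inv} and \ref{P.ex}(2) give
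\[
\|\phi\|_X\lesssim\Lambda(\phi)\lesssim\Lambda_0(\phi)\lesssim\|\phi\|_X .
\]
Thus $X=\{\Lambda<\infty\}$ is an ideal space. It is $q$-normable by \eqref{e.sub}, and $p$-concave by Corollary~\ref{C.weight}.

It remains to exclude a bounded linear right inverse $\operatorname{Ext}$. As in \cite{Ch3}, we compare a Rademacher sequence with the $\ell_q$-sum over scales. Fix a compact $K$ with $\mu(K)>0$, and let $\nu$ be given by Corollary~\ref{C.weight} for $\chi_K$. Let $r_j$ be independent symmetric signs for the normalized measure $\nu\lfloor_K$, extended by zero. Put $f_j:=\operatorname{Ext}r_j$. By Khintchine's inequality,
\begin{equation}\label{e.kh}
\Bigl\|\sum t_jf_j\Bigr\|_B\lesssim\Bigl(\sum t_j^2\Bigr)^{1/2}.
\end{equation}
Consider the seminorms
\[
\sigma_k(f):=\Bigl[\sum_{Q\in\D_k,\ Q\cap K\ne\emptyset}\chi_Q\sup_Q|D_kf|\Bigr]_k .
\]
Lemma~\ref{L.an} gives $\sum_k\sigma_k(f)^q\lesssim\|f\|_B^q$. Proposition~\ref{P.ex} gives $\sum_k\sigma_k(f_j)^q\ge c:=\Lambda_0(\chi_K)^q>0$.

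By \eqref{e.kh}, $D_kf_j(x)\to0$ as $j\to\infty$ for all $k$ and $x$. By equicontinuity, $\sigma_k(f_j)\to0$ for each $k$. We can therefore choose a subsequence $f_{j_i}$ and disjoint blocks of levels such that the sum of $\sigma_k(f_{j_i})^q$ over all $k$ outside the $i$-th block is at most $2^{-i}c$. Then
\[
(J-2)c\le\sum_k\sigma_k\Bigl(\sum_{i=1}^Jf_{j_i}\Bigr)^q\lesssim J^{q/2}
\]
for all $J$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.dich}]
Suppose that (1) fails. Take a bounded sequence for which no subsequence of traces is Cauchy in measure, and apply Lemma~\ref{L.esc}. We obtain $\varepsilon\in(0,1)$ and an escaping sequence such that the sets $A_l:=\{\Sigma u^{(l)}\ge\varepsilon\}$ satisfy $\mu(A_l)\ge\varepsilon$. By Lemma~\ref{L.q}, $q\le1$.

Along a subsequence, $\chi_{A_l}$ converges weakly-$*$ to a function $\theta$ with $\int\theta\,d\mu\ge\varepsilon$. The set $A:=\{\theta\ge\varepsilon/2\}$ has positive measure. Proposition~\ref{P.weight}, with $\phi=\varepsilon\chi_A$ and $\delta=\varepsilon/2$, gives $\Lambda(\chi_A)<\infty$. Now (2) follows from Proposition~\ref{P.inv}, applied to the measure $\mu\lfloor_A$.

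Conversely, if (2) holds, the inclusion $L_\infty(\mu\lfloor_A)\subset B|_{\mu\lfloor_A}$ is bounded by the closed graph theorem. A Rademacher sequence on $A$ then shows that (1) fails.
\end{proof}

The following consequence of Theorem~\ref{T.solid} will be used in the next two sections.

\begin{Ca}\label{C.ver}
Let $Y$ be a $q$-normable ideal space over $\mu$. The trace operator is well defined and $X=Y$ if and only if
\begin{align}
\|v\|_Y&\lesssim[v]_k&&\text{for all $k$ and all step functions $v$ of level }k,\label{e.U}\\
\Lambda(\phi)&\lesssim\|\phi\|_Y&&\text{for all }\phi\in Y.\label{e.L}
\end{align}
\end{Ca}

\begin{proof}
Necessity follows from Theorem~\ref{T.solid}, since $\Lambda_0(v)\le[v]_k$. Conversely, \eqref{e.U} and $q$-normability give $\|\Sigma u\|_Y\lesssim\|u\|$ for every cover of finite cost. Hence the trace operator is well defined by Proposition~\ref{P.ex}, and
\[
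\|\phi\|_Y\lesssim\Lambda_0(\phi)\le\Lambda(\phi)\lesssim\|\phi\|_Y .
\]
Theorem~\ref{T.solid} applies.
\end{proof}

\section{Sets and weights with a prescribed trace-space}

By Lemma~\ref{L.conc}, a $p$-concave space is determined by a family of weighted $L_p$ norms. We shall pass through these weights one after another as the scale decreases. If this is done slowly, the whole sequence can be encoded in a set or in a Muckenhoupt weight.

\subsection{Slowly varying weights}

\begin{Lm}\label{L.blend}
Let $\varepsilon>0$, and let $w^{(i)}$, $i\ge1$, be positive functions in $L_1$ of a finite measure. Then there are $w_k\in L_1$, $k\ge0$, and integers $k_i\ge i$ and $i(k)\to\infty$ such that
\begin{equation}\label{e.slow}
2^{-\varepsilon}w_k\le w_{k+1}\le2^\varepsilon w_k,\qquad w_k\ge w^{(i(k))},\qquad\|w_{k_i}-w^{(i)}\|_1\le3\cdot2^{-i}.
\end{equation}
The same holds with $L_\infty$ in place of $L_1$.
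\end{Lm}

\begin{proof}
Choose integers $h_i\ge1$ with $2^{-\varepsilon h_i}\sum_{l\le i+1}\|w^{(l)}\|\le2^{-i}$. Split the nonnegative integers into consecutive blocks $\mathcal I_i$ of $2h_i+1$ elements, with centers $k_i$. Define $i(k)$ by $k\in\mathcal I_{i(k)}$, and put
\[
w_k:=\sum_{l}2^{-\varepsilon\dist(k,\mathcal I_l)}w^{(l)} .
\]
The distance from $k_i$ to $\mathcal I_l$ is at least $h_i$ for $l<i$, and at least $h_{l-1}$ for $l>i$. This gives the third property. The first two are clear.
\end{proof}

Let $Y$ be as in part (2) or part (3) of Theorem~\ref{T.class}, and normalize the underlying measure. Fix a countable family $\mathcal F$ that is uniformly dense among the strictly positive continuous functions on $[0,1]$ or on $E$, respectively.

By Lemma~\ref{L.conc}(1), continuous functions are dense in $Y$. Hence each nonzero $\phi\in Y$ is the sum of a series of continuous functions with quasi-norms $\lesssim2^{-i}\|\phi\|_Y$. Majorizing their moduli by elements of $\mathcal F$, we get
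\[
|\phi|\le\sum\phi_i\ \text{ a.e.},\qquad\phi_i\in\mathcal F,\qquad\sum\|\phi_i\|_Y^q\lesssim\|\phi\|_Y^q .
\]
In view of \eqref{e.sub}, \emph{it suffices to verify \eqref{e.L} for $\phi\in\mathcal F$}.

For each $\phi\in\mathcal F$, take the weight given by Lemma~\ref{L.conc}(2). List these weights in a sequence $w^{(i)}$ in which each occurs infinitely often, and apply Lemma~\ref{L.blend}. The number $\varepsilon$ will be specified below. The functions $w_k$ have the following properties, with constants independent of $k$, $\psi$ and $\phi$.
\begin{itemize}
\item[(W1)] $\|\psi\|_Y\lesssim\|\psi\|_{L_p(w_k)}$ for all $k$ and all bounded $\psi$.
\item[(W2)] For each $\phi\in\mathcal F$ there is an infinite set of levels $k$ along which $w_k$ converges in $L_1$ and $\|\phi\|_{L_p(w_k)}\lesssim\|\phi\|_Y$.
\end{itemize}

\subsection{Cantor sets}\label{S.cantor}

Let $d\in(0,n)$ and $0<\varepsilon<\min\{d,n-d\}$. Let $w_k\in L_1[0,1]$ be positive functions with the first property in \eqref{e.slow}, and put $\kappa:=\int_0^1w_0\,dt$. Fix an integer $L\ge2$ with
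\[
2^{L(d+\varepsilon)}+1\le(2^{L-1}-1)^n .
\]
We construct nested partitions $\mathcal P_l$ of $[0,1)$ into finitely many half-open intervals such that
\begin{equation}\label{e.tree}
\frac\kappa2\le2^{lLd}\int_Jw_{lL}\,dt\le\kappa,\qquad J\in\mathcal P_l .
\end{equation}
Let $\mathcal P_0=\{[0,1)\}$. Given $J\in\mathcal P_l$, the number
\[
b:=\kappa^{-1}2^{(l+1)Ld}\int_Jw_{(l+1)L}\,dt
\]
lies in $[\frac12,2^{L(d+\varepsilon)}]$. Split $J$ into $\lceil b\rceil$ intervals on which $w_{(l+1)L}$ has equal integrals. Since $\frac12\le b/\lceil b\rceil\le1$, they satisfy \eqref{e.tree}. By \eqref{e.tree},
\[
\int_Jw_0\,dt\le\kappa2^{-lL(d-\varepsilon)},\qquad J\in\mathcal P_l .
\]
Since $w_0>0$ a.e., the mesh of $\mathcal P_l$ tends to zero.

Next we assign to each $J\in\mathcal P_l$ a cube $Q(J)\in\D_{lL}$, starting with $[0,1)^n$. The interior of $Q(J)$ contains $(2^{L-1}-1)^n$ pairwise disjoint closures of cubes from $\D_{(l+1)L}$. We assign distinct cubes of this family to the subintervals of $J$. Put
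\[
E:=\bigcap_l\bigcup_{J\in\mathcal P_l}\overline{Q(J)} .
\]
Let $\pi(t)$ be the common point of the cubes $Q(J)$ with $t\in J$, and let $\mu$ be the image of the Lebesgue measure under $\pi$. Then $\pi$ is a Borel injection, $\pi^{-1}(Q(J))=J$, and $\mu$ has no atoms. The intervals $J$ generate the Borel $\sigma$-algebra. Hence $\phi\mapsto\phi\circ\pi$ identifies $L_0(\mu)$ with $L_0[0,1]$.

\begin{proof}[Proof of Theorem~\ref{T.class}(2)]
Apply this construction with $d=n-sp$ to the weights satisfying (W1) and (W2). We identify $Y$ with its image in $L_0(\mu)$. Since $\gamma\equiv1$, we have $[v]_k^p=2^{-kd}\sum_Qv_Q^p$.

It is enough to check \eqref{e.U} for $k=lL$, since a step function of level $k$ is also one of level $L\lceil k/L\rceil$, with comparable cost. By (W1) and \eqref{e.tree},
\[
\|v\|_Y^p\lesssim\sum_{J\in\mathcal P_l}v_{Q(J)}^p\int_Jw_{lL}\,dt\le\kappa[v]_{lL}^p .
\]

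Now let $\phi\in\mathcal F$, let $k$ be a large level from (W2), and choose $l$ with $|lL-k|\le L$. Then $\sup_J\phi\le2\inf_J\phi$ for all $J\in\mathcal P_l$. The step function $v:=\sum_J(\sup_J\phi)\chi_{Q(J)}$ majorizes $\phi$, and \eqref{e.tree} gives
\[
[v]_{lL}^p\lesssim\int_0^1\phi^pw_{lL}\,dt\lesssim\int_0^1\phi^pw_k\,dt\lesssim\|\phi\|_Y^p .
\]
As $l$ is arbitrarily large, \eqref{e.L} holds. Corollary~\ref{C.ver} completes the proof.
\end{proof}

\begin{Remark}
This trace-space is determined by the set $E$ alone. Namely, a set $Z\subset E$ is $\mu$-null if and only if some $f\in B$ has no Lebesgue point in $Z$. One implication is the existence of traces.

For the other, let $w$ be an $L_1$-limit from (W2), and let $\mu(Z)=0$. By outer regularity, there are finite unions $K_j$ of the sets $E\cap Q(J)$ which cover each point of $Z$ infinitely often and for which the numbers $c_j:=\int_{\pi^{-1}(K_j)}w\,dt$ satisfy $\sum c_j^{q/p}<\infty$. By \eqref{e.tree}, $\chi_{K_j}$ is majorized everywhere by a step function of cost $\lesssim c_j^{1/p}$. Their sum is a cover $u$ of finite cost with $\Sigma u=\infty$ on $Z$. The proof of Proposition~\ref{P.ex} then provides $f$.
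\end{Remark}

\subsection{Muckenhoupt weights}

\begin{proof}[Proof of Theorem~\ref{T.class}(3)]
Put $\delta(x):=\dist(x,E)$. Take $0<\varepsilon<\min\{s,n-d-s\}$, and extend the sequence $w_k$ by $w_j:=w_0$ for $j<0$. Define
\[
\gamma_1(x):=\sum_{j\in\mathbb Z}2^{j(n-s)}\int_{Q_{2^{-j}}(x)}w_j\,d\mu,\qquad\gamma:=\gamma_1\,\delta^{s(p-1)} .
\]

\emph{Step 1: $\gamma\in A_p$.} Since $E$ is compact and $d$-regular, a covering argument gives
\begin{equation}\label{e.nb}
|Q_\rho(y)\cap\{\delta\le t\}|\lesssim\rho^dt^{n-d},\qquad y\in\R^n,\quad0<t\le\rho .
\end{equation}
As $s<n-d$, it follows that $\fint_{Q_\rho(y)}\delta^{-s}\,dx\lesssim\rho^{-s}$. On each cube $Q_\rho(y)$, either $\delta\le4\rho$ or $\delta$ is comparable to a constant. Hence $\delta^{-s}\in A_1$.

Next, $\gamma_1(x)=\int g_y(|x-y|)\,d\mu(y)$, where
\[
g_y(\rho):=\sum_{j:\,2^{-j}\ge\rho}2^{j(n-s)}w_j(y).
\]
The function $g_y$ is nonincreasing, and $g_y(\rho/2)\le2^{n-s+\varepsilon}g_y(\rho)$ by \eqref{e.slow}. Since $\varepsilon<s$, summation over dyadic annuli gives $\fint_{Q_\rho(y)}g_y(|x-y|)\,dx\lesssim g_y(\rho)$. On a cube whose distance from $y$ exceeds its side, $g_y(|x-y|)$ is comparable to a constant. Thus, for every cube $Q$ and $\mu$-a.e.\ $y$,
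\[
\fint_Qg_y(|x-y|)\,dx\lesssim\inf_{x\in Q}g_y(|x-y|).
\]
The function $\gamma_1$ is finite off $E$, so integration in $y$ shows that $\gamma_1\in A_1$. A product $\gamma_1\gamma_2^{1-p}$ with $\gamma_1,\gamma_2\in A_1$ belongs to $A_p$ \cite[Chapter V]{St}. Hence $\gamma\in A_p$.

\emph{Step 2: proof of \eqref{e.U}.} On a cube $Q\in\D_k$ we have $\gamma_1\ge2^{k(n-s)}\int_Qw_k\,d\mu$. By Jensen's inequality,
\[
\fint_Q\delta^{s(p-1)}\,dx\ge\Bigl(\fint_Q\delta^{-s}\,dx\Bigr)^{1-p}\gtrsim2^{-ks(p-1)} .
\]
Therefore $2^{ksp}\gamma(Q)\gtrsim\int_Qw_k\,d\mu$. Together with (W1), this gives \eqref{e.U}.

\emph{Step 3: proof of \eqref{e.L}.} Let $\phi\in\mathcal F$. Choose $j_0\ge0$ such that $\phi(z)\le2\phi(y)$ whenever $y,z\in E$ and $|y-z|\le2^{1-j_0}$. For $k\ge j_0$, let $v$ be the step function of level $k$ that equals $\sup_{Q\cap E}\phi$ on the cubes meeting $E$ and vanishes elsewhere. Since $\delta\le2^{-k}$ on $\{v>0\}$,
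\[
[v]_k^p\le2^{ks}\sum_{j\in\mathbb Z}2^{j(n-s)}\int w_j(y)\int_{Q_{2^{-j}}(y)}v(x)^p\,dx\,d\mu(y).
\]
On $Q_{2^{-j}}(y)$ we have $v\le2\phi(y)$ if $j\ge j_0$, and $v\le\|\phi\|_\infty$ for all $j$. The measure of $Q_{2^{-j}}(y)\cap\{v>0\}$ is $\lesssim2^{-jn}$ for $j\ge k$. By \eqref{e.nb}, it is $\lesssim2^{-jd-k(n-d)}$ for $j<k$. Also, $w_j\le2^{\varepsilon|j-k|}w_k$. With $\beta:=\min\{s,n-d-s\}-\varepsilon>0$ we obtain
\[
[v]_k^p\lesssim\int\phi^pw_k\,d\mu+2^{-\beta(k-j_0)}\|\phi\|_\infty^p\|w_k\|_1 .
\]
Letting $k\to\infty$ along the levels in (W2), we get $\Lambda(\phi)\lesssim\|\phi\|_Y$. It remains to apply Corollary~\ref{C.ver}.
\end{proof}

\section{Lebesgue spaces as trace-spaces}

\begin{proof}[Proof of Theorem~\ref{T.Lr}]
Since $\mu$ has no atoms, $L_r(\mu)$ is $p$-concave only for $r\le p$. By Theorem~\ref{T.class}(1), the conditions $q\le1$ and $r\le p$ are necessary, and we assume them. We apply Corollary~\ref{C.ver} to $Y=L_r(\mu)$.

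We may assume that all step functions vanish on $\mu$-null cubes. Then $[v]_k=\|v\vartheta_k^{-1/p}\|_{L_p(\mu)}$. By H\"older's inequality and its converse, \eqref{e.U} is equivalent to \eqref{e.up}. Assuming \eqref{e.up}, it remains to identify \eqref{e.L}.

\emph{Step 1: necessity for $q<r$.} Let $F$ be a probability density, and put $P:=F\mu$ and $G_k:=\{\vartheta_k\ge cF^{p/r-1}\}$. For each $N$, \eqref{e.L} gives a cover $u$ of order $N$ with $F^{1/r}\le\Sigma u$ and $\|u\|\le C_0$. The functions $z_k:=u_kF^{-1/r}$ satisfy $\sum z_k^q\ge1$ $P$-a.e. By the definition of $G_k$ and by \eqref{e.U},
\[
\int_{\R^n\setminus G_k}z_k^p\,dP\le c[u_k]_k^p,\qquad\int z_k^r\,dP\lesssim[u_k]_k^r .
\]
H\"older's inequality gives
\[
1\le\sum_{k\ge N}\int z_k^q\,dP\le C_0^q\Bigl(c^{q/p}+C\sup_{k\ge N}P(G_k)^{1-q/r}\Bigr).
\]
For small $c$, this bounds $\sup_{k\ge N}P(G_k)$ from below, uniformly in $N$ and $F$. Decreasing $c$ only enlarges $G_k$, so (1) follows.

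\emph{Step 2: sufficiency for $q<r$.} Let $\|\phi\|_{L_r(\mu)}=1$ and $F:=|\phi|^r$. Let $F_k$ be the step function formed by the $\mu$-averages of $F$ over the cubes of $\D_k$. Then $F_k\to F$ a.e. Put
\[
v:=(2F_k)^{1/r}\chi_{\{\vartheta_k\ge c(F_k/2)^{p/r-1}\}} .
\]
Then $[v]_k^p\lesssim\int F_k\,d\mu=1$, and $v\ge|\phi|$ on $G:=G_k\cap\{F/2\le F_k\le2F\}$.

By (1), there are arbitrarily large $k$ with $\int_GF\,d\mu\ge c/2$. Thus, for each $N$, we can choose $G$ so that
\[
\Lambda_N(\phi\chi_G)\lesssim1,\qquad\|\phi(1-\chi_G)\|_{L_r(\mu)}^r\le1-c/2 .
\]
Iteration and \eqref{e.sub} give \eqref{e.L}.

\emph{Step 3: necessity for $q=r=1$.} We may assume that $0<\mu(A)<\infty$. Take a cover of $\chi_A$ of order $N$ with $\|u\|\lesssim\mu(A)$. Then (2) follows from
\[
\mu(A)\le\sum_{k\ge N}\int_Au_k\,d\mu\le\|u\|\sup_{k\ge N}\|\vartheta_k^{1/p}\chi_A\|_{L_t(\mu)} .
\]

\emph{Step 4: sufficiency for $q=r=1$.} Fix $N$. Let $\|g\|_{L_\infty(\mu)}=1$ and $A:=\{|g|>1/2\}$. By dyadic differentiation there are $N_0\ge N$ and a set $A_0\subset A$ of positive measure such that $\mu(A\cap Q)\ge\mu(Q)/2$ for all cubes of level at least $N_0$ that meet $A_0$.

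Choose $k\ge N_0$ with $\|\vartheta_k^{1/p}\chi_{A_0}\|_{L_t(\mu)}>c/2$. There is a step function $v$ of level $k$, supported on finitely many cubes meeting $A_0$, such that $[v]_k=1$ and $\int v\,d\mu\ge c/2$. Then $\psi:=v\operatorname{sign}g$ satisfies $\Lambda_N(\psi)\le1$ and $\int\psi g\,d\mu\ge c/8$.

By the Hahn--Banach theorem, the closure in $L_1(\mu)$ of the convex set $\{\Lambda_N\le1\}$ contains the ball of radius $c/8$. Hence each $\phi\in L_1(\mu)$ is the sum of a series $\sum\psi_i$ with $\Lambda_N(\psi_i)\lesssim2^{-i}\|\phi\|_{L_1(\mu)}$. By \eqref{e.sub}, \eqref{e.L} holds.
\end{proof}

\section{Examples}

\begin{Example}
Let $q\le1$, let $\mu$ be locally finite, and let $\sup_{k,x}\vartheta_k(x)<\infty$. Suppose that, along one sequence of levels $k\to\infty$,
\[
\liminf\frac{\mu(Q_{2^{-k}}(x))}{2^{ksp}\gamma(Q_{2^{-k}}(x))}\ge c>0\qquad\text{for $\mu$-a.e. }x .
\]
Then $B^s_{p,q}(\R^n,\gamma)|_\mu=L_p(\mu)$.

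Indeed, let $K$ be a compact set on which the quotient is at least $c/2$ for all large $k$ in the sequence. Let $F\ge0$ be continuous, and put $F_Q:=\inf_QF$. For cubes $Q\in\D_k$ meeting $K$ we have $2^{ksp}\gamma(Q)\lesssim\mu(3Q)$. Summing over these cubes and using the Cauchy--Schwarz inequality, we get
\[
\Bigl(\sum F_Q\,\mu(Q\cap K)\Bigr)^2\lesssim\int_KF\vartheta_k\,d\mu\cdot\sum F_Q\,\mu(3Q).
\]
Letting $k\to\infty$ gives \eqref{e.sync} for $F\chi_K$. By Egorov's theorem, such functions are dense among the nonnegative functions in $L_1(\mu)$. Since the $\vartheta_k$ are uniformly bounded, \eqref{e.sync} holds in general, and Theorem~\ref{T.Lr} applies.

This includes rectifiable sets \cite{Gul1}, $d$-regular sets \cite{Tr2} for $p\ge1$, and the case of \cite{Ch1} without singular points. In particular, the lower regularity assumed there is needed only asymptotically and only along one sequence of scales.
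\end{Example}

\begin{Example}\label{E.gul}
For each $d\in(0,n)$ there is a compact set $E$ with $0<\mathcal H^d(E)<\infty$ such that
\[
\Tr:B^{(n-d)/p}_{p,1}(\R^n)\to L_p(\mathcal H^d\lfloor_E)
\]
is bounded for all $p\in[1,\infty)$, but is onto only for $p=1$.

Choose $t_i\in[0,1]$ so that every $t\in[0,1]$ satisfies $|t-t_i|\le1/i$ for infinitely many $i$. Put $w^{(i)}(t):=1$ if $|t-t_i|\le2/i$, and $w^{(i)}(t):=i$ otherwise. Apply the $L_\infty$ version of Lemma~\ref{L.blend}, and then the construction of Section~\ref{S.cantor}.

Since $w_k\ge1$, \eqref{e.tree} gives $\mu(Q)\lesssim2^{-kd}$ for all $Q\in\D_k$. Hence $\mu\lesssim\mathcal H^d\lfloor_E$, and the trace operator is bounded into $L_p(\mu)$.

Let $x\in E$. The intervals $J$ with $x\in Q(J)$ shrink to a point $t\in[0,1]$. Take a large $i$ with $|t-t_i|\le1/i$, and choose $l$ with $|lL-k_i|\le L$. The corresponding $J\in\mathcal P_l$ has length less than $1/i$, so $w^{(i)}=1$ on $J$. By \eqref{e.slow} and \eqref{e.tree}, $2^{-lLd}\lesssim\mu(Q(J))$. Thus every point of $E$ lies in arbitrarily small cubes with this property. Covering by the maximal such cubes inside an open set gives $\mathcal H^d\lfloor_E\lesssim\mu$. It also follows from Theorem~\ref{T.Lr} that the operator is onto for $p=1$.

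On the other hand, \eqref{e.tree} and Jensen's inequality give
\[
\int\vartheta_{lL}\,d\mu\lesssim\int_0^1\frac{dt}{w_{lL}}\le\frac5{i(lL)}\to0 .
\]
Moreover, $\vartheta_k\le2^{Ld}\vartheta_{lL}$ for $lL\le k<(l+1)L$. Hence \eqref{e.sync} fails for $F=1$, and the operator is not onto for $p>1$.
\end{Example}

\begin{Example}
Let $0<s<n/2$ and $2\le\varrho\le\infty$. By Theorem~\ref{T.class}(2), there is a measure $\mu$ for which $\Tr$ maps $B^s_{2,1}(\R^n)$ onto $L_{\varrho'}(\mu)$, where $1/\varrho+1/\varrho'=1$. The adjoint $g\mapsto g\mu$ is then an isomorphic embedding of $L_\varrho(\mu)$ into $B^{-s}_{2,\infty}(\R^n)$, the dual of $B^s_{2,1}(\R^n)$ \cite{Tr1}. In terms of the Fourier transform,
\[
\sup_{R\ge1}R^{-2s}\int_{|\xi|\le R}|\widehat{g\mu}(\xi)|^2\,d\xi\approx\|g\|_{L_\varrho(\mu)}^2,\qquad g\in L_\varrho(\mu).
\]
For $\varrho=2$, estimates of this form are known from the work of Agmon and H\"ormander \cite{AH} and of Strichartz \cite{Str}. On suitable Cantor sets, the same quadratic expression measures the $L_\varrho$ norm for any prescribed $\varrho>2$, including $\varrho=\infty$.
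\end{Example}

\end{document}
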